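\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\defas}{\coloneqq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large An elementary proof that finite memory suffices \\ in POMDPs with long-run average objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Partially Observable Markov Decision Process (POMDP), finite-memory strategies approximate the long-run average value. Chatterjee, Saona and Ziliotto proved this using ergodic theory on the space of beliefs. We give a short, self-contained proof, in which one convexity inequality between finite-horizon rewards replaces the ergodic theory. The existence of the uniform value is not assumed, and follows from the same argument.
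\end{abstract}

\section{Introduction}

A Partially Observable Markov Decision Process (POMDP) describes a decision-maker who controls a random state and learns about it only through signals. When the process lasts for a long time, a usual objective is the expected inferior limit of the average reward.

Rosenberg, Solan and Vieille \cite{RSV02} proved that finite POMDPs have a uniform value, so that in particular the $n$-stage values converge. Other proofs are in \cite{R11,RV17}. Venel and Ziliotto \cite{VZ16} showed that the limit is the value for the above objective, and that pure strategies approach it.

How simple can such strategies be? If the state is observed, they can be stationary \cite{B62}. If the value does not depend on the initial belief, finite-state controllers are enough, by a theorem of Yu and Bertsekas \cite{YB08}. Chatterjee, Saona and Ziliotto \cite{CSZ22} settled the general case: every POMDP has $\eps$-optimal strategies with finite memory.

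Their proof, the only one we know of, has two parts. The first \cite[Lemma~5.3]{CSZ22} steers the belief close to a point from which some optimal strategy is \emph{ergodic}, meaning that its average reward converges almost surely to a function of the initial state. This part needs the uniform convergence of the $n$-stage values, an invariant measure on beliefs constructed in \cite[Lemma~33]{VZ16}, a pathwise ergodic theorem for Markov chains on general state spaces, and Kuhn's theorem to remove randomization. Recent work still relies on it \cite{ACL26}. The second part converts an ergodic strategy into an automaton that plays by blocks and tracks a finite object called the \emph{super-support}.

\medskip
This paper reproves their theorem in full. It contributes the following.
\begin{itemize}
\item \emph{Elementary argument.} We dispense with the first part and all four of its ingredients. We add a small quadratic term to the excess of the $n$-stage reward over the finite-memory value, and maximize over all beliefs and strategies. Strict convexity forces an extremal strategy to be \emph{steady}, a property weaker than ergodicity under which playing by blocks still works. Apart from basic properties of expectations, we use only compactness and the law of large numbers for finite Markov chains.

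\item \emph{Value property.} We compare finite-memory strategies directly with the $n$-stage values. Hence the convergence of these values and the existence of the uniform value in pure strategies \cite{RSV02,VZ16} are obtained along the way.
\end{itemize}

Several ideas are borrowed. The automaton of Section~\ref{sec:support} is the super-support construction of \cite{CSZ22}, with each initial state tracked separately. Lemma~\ref{lem:extremal} adapts a lemma of Peres \cite{P88}, in the subadditive form given by Morris \cite{M13}, and we prove it by the classical record-time argument, as in Pliss's lemma \cite{P72}. Using a square to measure how far a conditional expectation moves is standard in games with incomplete information \cite{AM95}. What we believe to be new is the potential \eqref{eq:potential} and its use to produce steady strategies. No result from these papers is invoked in the proof.

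Like the original, our proof gives no bound on the memory. No computable bound exists, because approximating the value is undecidable \cite{MHC03}; see \cite[Section~3.1]{CSZ22}.

\section{Model and statement of results}

\subsection{Model}

We keep the notation of \cite{CSZ22}. Write $\Delta(\mc{C})$ for the set of probability distributions on a finite set $\mc{C}$. A POMDP $\Gamma=(\mc{K},\mc{A},\mc{S},q,g)$ consists of finite sets of states, actions and signals, a transition function $q\colon\mc{K}\times\mc{A}\to\Delta(\mc{K}\times\mc{S})$ and a reward function $g\colon\mc{K}\times\mc{A}\to[0,1]$. From an initial belief $p\in\Delta(\mc{K})$, it runs in this way.
\begin{itemize}
\item The first state $K_1$ has law $p$.
\item At stage $m\ge1$, the decision-maker picks an action $A_m$ and earns $G_m\defas g(K_m,A_m)$. The pair $(K_{m+1},S_m)$ is then sampled from $q(K_m,A_m)$. The signal $S_m$ is observed, while states and rewards are hidden.
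\end{itemize}
The \emph{history} before stage $m$ is $H_m\defas(A_1,S_1,\dots,A_{m-1},S_{m-1})$. It lies in $\mc{H}_m\defas(\mc{A}\times\mc{S})^{m-1}$ and has length $m-1$. We write $\emptyset$ for the empty history and $hh'$ for a concatenation. A \emph{strategy} is a map $\sigma\colon\bigcup_{m\ge1}\mc{H}_m\to\mc{A}$, and $\Sigma$ is the set of strategies. A pair $(p,\sigma)$ defines a law $\PP^p_\sigma$ on plays, with expectation $\EE^p_\sigma$, and a \emph{belief} $P_m\defas\PP^p_\sigma(K_m=\cdot\mid H_m)$ at each stage. A state $k$ used as a superscript stands for the Dirac belief at $k$.

The $n$-stage and long-run rewards are
\[
\gamma^p_n(\sigma)\defas\EE^p_\sigma\Big(\frac1n\sum_{m=1}^nG_m\Big),
\qquad
\gamma^p_\infty(\sigma)\defas\EE^p_\sigma\Big(\liminf_{n\to\infty}\frac1n\sum_{m=1}^nG_m\Big).
\]
Their suprema over $\sigma\in\Sigma$ are the \emph{$n$-stage value} $v_n(p)$ and the \emph{value} $v_\infty(p)$.

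\subsection{Contribution}

\begin{definition}[Finite memory]
A strategy has \emph{finite memory} if it is produced by an automaton with a finite set $\mc{M}$ of memory states, an initial memory state, an action map $\mc{M}\to\mc{A}$ and an update map $\mc{M}\times\mc{A}\times\mc{S}\to\mc{M}$. The \emph{finite-memory value} is
\[
w(p)\defas\sup\{\gamma^p_\infty(\tau):\tau\in\Sigma\text{ has finite memory}\}.
\]
\end{definition}

Rewards are linear in $p$ with coefficients in $[0,1]$, so $v_n$ and $w$ are $1$-Lipschitz for $\|\cdot\|_1$. Under a finite-memory strategy $\tau$, the state and the memory form a finite Markov chain, of which the stage reward is a function. The average reward therefore converges almost surely, and by bounded convergence
\begin{equation}\label{eq:chain}
\gamma^p_\infty(\tau)=\lim_{n\to\infty}\gamma^p_n(\tau).
\end{equation}

We prove the following statement. Its last sentence is the main theorem of \cite{CSZ22}.

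\begin{theorem}\label{thm:main}
In every POMDP and for every initial belief $p_1$,
\[
w(p_1)=v_\infty(p_1)=\lim_{n\to\infty}v_n(p_1).
\]
In particular, for each $\eps>0$, some finite-memory strategy $\tau$ satisfies $\gamma^{p_1}_\infty(\tau)\ge v_\infty(p_1)-\eps$.
\end{theorem}

Section~\ref{sec:consequences} draws the consequences for the uniform value. Section~\ref{sec:structure} reduces Theorem~\ref{thm:main} to two lemmas, which are proved independently in Sections~\ref{sec:potential} and~\ref{sec:support}.

\section{Consequences of the result}\label{sec:consequences}

Since our proof assumes nothing about long-run values, it also reproves the following result of \cite{RSV02,VZ16}.

\begin{corollary}[Uniform value]
The sequence $(v_n)$ converges uniformly to $v_\infty$. For every $p_1$ and $\eps>0$, a single pure strategy $\tau$ satisfies $\gamma^{p_1}_n(\tau)\ge v_n(p_1)-\eps$ for all large $n$.
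\end{corollary}

\begin{proof}
Pointwise convergence of $1$-Lipschitz functions on a compact set is uniform. For the second claim, take $\tau$ from Theorem~\ref{thm:main} with $\eps/2$ in place of $\eps$, and use \eqref{eq:chain}.
\end{proof}

\begin{remark}
Randomized strategies do no better than $w$. Over $n$ stages, such a strategy is a lottery over pure strategies, so it earns at most $v_n$. By Fatou's lemma, its long-run reward is at most $\lim_n v_n=w$.
\end{remark}

\section{Structure of the proof}\label{sec:structure}

\begin{definition}[Continuation reward]
The \emph{shift} of a strategy $\sigma$ by a history $h$ is the strategy $\sigma[h]\colon h'\mapsto\sigma(hh')$. For $m\ge0$ and $n\ge1$, the \emph{continuation reward} of $\sigma$ is the random variable
\[
Y_{m,n}\defas\gamma_n^{K_{m+1}}\big(\sigma[H_{m+1}]\big).
\]
In particular, $Y_{0,n}=\gamma_n^{K_1}(\sigma)$.
\end{definition}

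Under $\PP^p_\sigma$, and given $(K_1,H_{m+1},K_{m+1})$, the play from stage $m+1$ on has law $\PP^{K_{m+1}}_{\sigma[H_{m+1}]}$. Hence
\begin{equation}\label{eq:markov}
Y_{m,n}=\EE^p_\sigma\Big(\frac1n\sum_{t=m+1}^{m+n}G_t\;\Big|\;K_1,H_{m+1},K_{m+1}\Big).
\end{equation}

\begin{definition}[Steady strategy]
A strategy $\sigma$ is \emph{steady} for a belief $p$ if, for every fixed $m\ge0$,
\[
\EE^p_\sigma\big((Y_{m,n}-Y_{0,n})^2\big)\xrightarrow[n\to\infty]{}0.
\]
\end{definition}

Thus, for an observer who knows the initial state, no fixed number of stages changes the forecast of the average reward over a long horizon. The forecast itself is not required to converge.

Consider the largest asymptotic advantage of finite-horizon play over finite memory,
\[
d\defas\limsup_{n\to\infty}\;\max_{p\in\Delta(\mc{K})}\big(v_n(p)-w(p)\big).
\]
The first lemma says that a steady strategy almost achieves this advantage, at some belief.

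\begin{lemma}\label{lem:exists}
For every $\eta>0$, there are a belief $p$ and a strategy $\sigma$, steady for $p$, such that
\[
\gamma^p_n(\sigma)\ge w(p)+d-\eta\qquad\text{for all }n\ge1.
\]
\end{lemma}

The second says that steady strategies have no advantage.

\begin{lemma}\label{lem:finite}
If $\sigma$ is steady for $p$, then $\limsup_{n\to\infty}\gamma^p_n(\sigma)\le w(p)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemmas~\ref{lem:exists} and~\ref{lem:finite}]
Together, the lemmas give $d\le\eta$ for every $\eta>0$, so $d\le0$. Therefore, for every $p_1$,
\[
w(p_1)\le v_\infty(p_1)\le\liminf_{n\to\infty}v_n(p_1)\le\limsup_{n\to\infty}v_n(p_1)\le w(p_1),
\]
where the second inequality is Fatou's lemma.
\end{proof}

\begin{remark}
The belief $p$ of Lemma~\ref{lem:exists} has no relation to $p_1$. Because $d$ bounds the advantage at all beliefs at once, we never need to steer the process towards $p$.
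\end{remark}

\section{Potential and proof of Lemma~\ref{lem:exists}}\label{sec:potential}

\subsection{Notation}

Fix $\eta>0$ and let $\varphi(x)\defas x+\eta x^2$.

\begin{definition}[Potential]
For $n\ge1$, the \emph{potential} of a pair $(p,\sigma)\in\Delta(\mc{K})\times\Sigma$ is
\begin{equation}\label{eq:potential}
f_n(p,\sigma)\defas\sum_{k\in\mc{K}}p(k)\,\varphi\big(\gamma^k_n(\sigma)\big)-w(p).
\end{equation}
\end{definition}

Since rewards lie in $[0,1]$,
\begin{equation}\label{eq:sandwich}
\gamma^p_n(\sigma)-w(p)\le f_n(p,\sigma)\le\gamma^p_n(\sigma)-w(p)+\eta.
\end{equation}
The set $\Sigma$ is a countable product of finite sets, so $\Delta(\mc{K})\times\Sigma$ is compact in the product topology. The function $f_n$ is continuous, because $w$ is continuous and $\gamma^k_n(\sigma)$ depends on finitely many coordinates of $\sigma$. Put
\[
b_n\defas\max f_n,\qquad\rho\defas\limsup_{n\to\infty}b_n.
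\]
By \eqref{eq:sandwich}, $\rho$ is finite and $\rho\ge d$.

Given $(p,\sigma)$ and $m,n\ge1$, let $Z_{m,n}\defas\EE^p_\sigma(Y_{m,n}\mid K_1)$. By \eqref{eq:markov}, this is the expected average reward of stages $m+1,\dots,m+n$ given $K_1$. Hence, almost surely,
\begin{equation}\label{eq:split}
(m+n)\,Y_{0,m+n}=m\,Y_{0,m}+n\,Z_{m,n}
\qquad\text{and}\qquad
|Z_{m,n}-Y_{0,n}|\le\frac mn.
\end{equation}

\subsection{Illustration}

A three-state example, not needed for the proof, shows the role of the square. There is one action and one signal. States $k_0$ and $k_1$ are absorbing, with rewards $0$ and $1$. State $k_*$ has reward $1/2$ and leads to $k_0$ or $k_1$ with equal probabilities. The only strategy is steady for $p$ exactly when $p(k_*)=0$. Its $n$-stage reward always equals $w(p)$, so without the square every belief would maximize the potential. With the square, $f_n=\eta\,(p(k_1)+p(k_*)/4)$. Letting the mass on $k_*$ split increases the potential, so a maximizer has no such mass. The last term of \eqref{eq:key} below measures this gain in general.

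\subsection{Properties}

\begin{lemma}[Finite prefix]\label{lem:prefix}
For every pair $(p,\sigma)$ and every $m\ge1$, we have $\EE^p_\sigma\big(w(P_{m+1})\big)\le w(p)$.
\end{lemma}

\begin{proof}
Let $\eps>0$. Follow $\sigma$ for $m$ stages while storing the history. Then start a finite-memory strategy whose long-run reward from $P_{m+1}$ is at least $w(P_{m+1})-\eps$. As $\mc{H}_{m+1}$ is finite, the resulting strategy has finite memory. The first $m$ rewards do not affect the long-run average, so it earns at least $\EE^p_\sigma(w(P_{m+1}))-\eps$ from $p$.
\end{proof}

The next inequality is the core of the proof.

\begin{lemma}[Subadditivity]\label{lem:key}
For every pair $(p,\sigma)$ and all $m,n\ge1$,
\begin{equation}\label{eq:key}
(m+n)\,f_{m+n}(p,\sigma)\le m\,f_m(p,\sigma)+n\,b_n-\eta\,n\,\EE^p_\sigma\big((Y_{m,n}-Z_{m,n})^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\EE$, $Y$ and $Z$ for $\EE^p_\sigma$, $Y_{m,n}$ and $Z_{m,n}$. For every $t\ge1$ we have $f_t(p,\sigma)=\EE\,\varphi(Y_{0,t})-w(p)$. So the identity in \eqref{eq:split} and the convexity of $\varphi$ give
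\[
(m+n)\,f_{m+n}(p,\sigma)\le m\,f_m(p,\sigma)+n\,\big(\EE\,\varphi(Z)-w(p)\big).
\]
Since $Z$ is a conditional expectation of $Y$, we have $\EE(Z)=\EE(Y)$ and $\EE(Z^2)=\EE(Y^2)-\EE((Y-Z)^2)$. Thus
\[
\EE\,\varphi(Z)=\EE\,\varphi(Y)-\eta\,\EE\big((Y-Z)^2\big).
\]
Given $H_{m+1}$, the state $K_{m+1}$ has law $P_{m+1}$. Hence, by \eqref{eq:potential} and Lemma~\ref{lem:prefix},
\[
\EE\,\varphi(Y)=\EE\Big(f_n\big(P_{m+1},\sigma[H_{m+1}]\big)+w(P_{m+1})\Big)\le b_n+w(p).
\]
The three displays combine into \eqref{eq:key}.
\end{proof}

We first use \eqref{eq:key} without its last term, to find one pair that is good for every horizon.

\begin{lemma}[Extremal pair]\label{lem:extremal}
Some pair $(p,\sigma)$ satisfies $f_m(p,\sigma)\ge\rho$ for all $m\ge1$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $\mc{C}_j$ be the set of pairs at which $f_m\ge\rho-1/j$ for all $1\le m\le j$. These sets are compact and decrease with $j$, and any pair in their intersection will do. So it suffices to show that each $\mc{C}_j$ is nonempty.

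Put $c\defas\rho-1/j$. As $c<\limsup_n b_n$, the sequence $n(b_n-c)$ is unbounded above. Choose $N>j$ at which it exceeds all its earlier terms, and let $(p,\sigma)$ maximize $f_N$. For $1\le m\le j$, inequality \eqref{eq:key} with $n=N-m$, followed by the choice of $N$, gives
\[
m\,f_m(p,\sigma)\ge N\,b_N-(N-m)\,b_{N-m}\ge m\,c.
\]
Thus $(p,\sigma)\in\mc{C}_j$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exists}}

Take $(p,\sigma)$ from Lemma~\ref{lem:extremal}. By \eqref{eq:sandwich}, $\gamma^p_n(\sigma)-w(p)\ge\rho-\eta\ge d-\eta$ for all $n\ge1$.

To see that $\sigma$ is steady for $p$, fix $m\ge1$; the case $m=0$ is trivial. Since $f_{m+n}(p,\sigma)\ge\rho$, dividing \eqref{eq:key} by $n$ yields
\[
\eta\,\EE^p_\sigma\big((Y_{m,n}-Z_{m,n})^2\big)\le b_n-\rho+\frac mn\big(f_m(p,\sigma)-\rho\big).
\]
As $n\to\infty$, the right-hand side has superior limit $0$, so $Y_{m,n}-Z_{m,n}\to0$ in $L^2(\PP^p_\sigma)$. By the bound in \eqref{eq:split}, the same holds for $Y_{m,n}-Y_{0,n}$. \qed

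\section{Super-support and proof of Lemma~\ref{lem:finite}}\label{sec:support}

Let $\sigma$ be steady for $p$. Following \cite[Section~6]{CSZ22}, we imitate $\sigma$ by blocks, and replace the history after each block by one of finitely many representatives.

\subsection{Notation}

A history is \emph{consistent} with a strategy if each of its actions is the one that the strategy prescribes after the preceding part of the history.

\begin{definition}[Super-support]
The \emph{super-support} $\mc{B}(h)\subseteq\mc{K}\times\mc{K}$ of a history $h$ lists the possible pairs of an initial and a current state. It is defined by $\mc{B}(\emptyset)\defas\{(k,k):p(k)>0\}$ and, when $h'$ is $h$ followed by $(a,s)$,
\[
\mc{B}(h')\defas\big\{(k,k''):\text{there is }k'\text{ with }(k,k')\in\mc{B}(h)\text{ and }q(k',a)(k'',s)>0\big\}.
\]
\end{definition}

Induction on the length of histories gives two properties.
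\begin{itemize}
\item[(a)] If $\mc{B}(h)=\mc{B}(e)$, then $\mc{B}(hh')=\mc{B}(eh')$ for every history $h'$.
\item[(b)] For any strategy $\tau$ and $h\in\mc{H}_m$, we have $\PP^p_\tau(K_1=k,\,H_m=h,\,K_m=k')>0$ if and only if $h$ is consistent with $\tau$ and $(k,k')\in\mc{B}(h)$.
\end{itemize}
Among the histories consistent with $\sigma$, choose one for each super-support that occurs, taking $\emptyset$ for $\mc{B}(\emptyset)$. These representatives form a finite set $\mc{E}$. For $h$ consistent with $\sigma$, let $r(h)\in\mc{E}$ be the representative with the same super-support as $h$.

\subsection{Proof of Lemma~\ref{lem:finite}}

Let $\eps>0$. Consider $e\in\mc{E}$, of length $m$, and $(k,k')\in\mc{B}(e)$. By (b), the event $\{K_1=k,\,H_{m+1}=e,\,K_{m+1}=k'\}$ has positive probability under $\PP^p_\sigma$. On this event, $Y_{m,n}-Y_{0,n}$ equals the number $\gamma^{k'}_n(\sigma[e])-\gamma^k_n(\sigma)$, which must therefore tend to $0$ by steadiness. There are finitely many triples $(e,k,k')$. So for every sufficiently large $n$,
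\begin{equation}\label{eq:block}
\gamma^{k'}_n(\sigma[e])\ge\gamma^k_n(\sigma)-\eps
\qquad\text{for all }e\in\mc{E}\text{ and }(k,k')\in\mc{B}(e).
\end{equation}
Fix any such $n$.

\paragraph{The strategy $\tau$.}
For $\ell\ge0$, block $\ell$ consists of stages $\ell n+1,\dots,(\ell+1)n$. Set $E_0\defas\emptyset$. During block $\ell$, the strategy $\tau$ plays the first $n$ stages of $\sigma[E_\ell]$. If $h'$ is the history collected in this block, then $E_\ell h'$ is consistent with $\sigma$, and we set $E_{\ell+1}\defas r(E_\ell h')$. This strategy stores only an element of $\mc{E}$ and a history of length less than $n$, so it has finite memory.

\paragraph{The reward of $\tau$.}
By (a) and induction on $\ell$, we have $\mc{B}(E_\ell)=\mc{B}(H_{\ell n+1})$. By (b), it follows that $(K_1,K_{\ell n+1})\in\mc{B}(E_\ell)$ almost surely under $\PP^p_\tau$. Applying \eqref{eq:markov} to $\tau$, and then \eqref{eq:block}, we get for every $\ell\ge0$
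\[
\EE^p_\tau\Big(\frac1n\sum_{t=\ell n+1}^{(\ell+1)n}G_t\Big)
=\EE^p_\tau\Big(\gamma_n^{K_{\ell n+1}}\big(\sigma[E_\ell]\big)\Big)
\ge\EE^p_\tau\big(\gamma_n^{K_1}(\sigma)\big)-\eps
=\gamma^p_n(\sigma)-\eps.
\]
Averaging over the blocks and using \eqref{eq:chain},
\[
w(p)\ge\gamma^p_\infty(\tau)=\lim_{L\to\infty}\gamma^p_{Ln}(\tau)\ge\gamma^p_n(\sigma)-\eps.
\]
Thus $\gamma^p_n(\sigma)\le w(p)+\eps$ for every sufficiently large $n$. As $\eps$ is arbitrary, this proves Lemma~\ref{lem:finite} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
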